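\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathtools}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\FK}{\mathcal{E}}
\newcommand{\defFK}{\mathcal{D}}
\newcommand{\defC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\disc}{\operatorname{disc}}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

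\begin{document}

\title[PBW deformations of all Fomin--Kirillov algebras]
{PBW deformations of all Fomin--Kirillov algebras and related examples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 16T05; Secondary 16S80}

\begin{abstract}
We decide which equivariant PBW deformations of the Fomin--Kirillov algebras
$\FK_n$ are semisimple, for every $n$. For $n\le5$ the condition is
$(\alpha_1+\alpha_2)((6-n)\alpha_1-(n-2)\alpha_2)\ne0$. This extends a theorem
of Heckenberger and Vendramin on $\FK_3$, proves a conjecture of Wolf on
$\FK_4$, and settles the case of $\FK_5$. We also find the semisimple locus for
the three other quadratic Nichols algebras of dimension $576$ or $8294400$.

Keywords: discriminant, Fomin--Kirillov algebra, Nichols algebra, PBW
deformation, semisimple algebra.
\end{abstract}

\maketitle

\section*{Introduction}

A PBW deformation of a graded algebra $A$ is a filtered algebra whose
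associated graded algebra is $A$. The basic example is the passage from an
exterior algebra to a Clifford algebra. There one polynomial in the parameters,
the determinant of the quadratic form, decides whether the deformation is
semisimple. It is natural to look for the corresponding polynomial when the
exterior algebra is replaced by a Nichols algebra over a non-abelian group.

The best known examples are the Fomin--Kirillov algebras $\FK_n$ \cite{FK}.
They are Nichols algebras of dimension $12$, $576$ and $8294400$ for $n=3,4,5$
\cite{MS,GG}, and they have recently been shown to be infinite-dimensional for
$n\ge6$ \cite{AAHLRV,Z}. Their $\Sym_n$-equivariant PBW deformations form a
family $\defFK_n(\alpha_1,\alpha_2)$. This family and its relatives occur in
the classification of pointed Hopf algebras \cite{AAGMV,GG,GV}.

Heckenberger and Vendramin \cite{HV} proved that $\defFK_3(\alpha_1,\alpha_2)$
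is semisimple if and only if $(3\alpha_1-\alpha_2)(\alpha_1+\alpha_2)\ne0$.
They asked for the analogous result for the other Fomin--Kirillov algebras and
for the known finite-dimensional Nichols algebras. For $n=4$, Wolf \cite{W}
obtained the sufficient condition
$\alpha_1(3\alpha_1-\alpha_2)(\alpha_1-\alpha_2)(\alpha_1+\alpha_2)\ne0$ and
conjectured that the exact condition is
$(\alpha_1-\alpha_2)(\alpha_1+\alpha_2)\ne0$; see
\cite[Conjecture~0.1]{AH}. Alia and Heckenberger \cite{AH} studied the
representations of $\defFK_4(\alpha,\pm\alpha)$. We know of no earlier
determination, or conjectural description, of the semisimple locus for $n=5$.

Here we answer the question for all $n$. In characteristic zero,
$\defFK_n(\alpha_1,\alpha_2)$ is semisimple if and only if
\[
 n\le5\quad\text{and}\quad
 (\alpha_1+\alpha_2)\big((6-n)\alpha_1-(n-2)\alpha_2\big)\ne0 .
\]
For $n=4$ and $n=5$ it is then a full matrix algebra, of size $24$ and $2880$
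respectively. We obtain similar criteria for the transpositions of $\Sym_4$ and
$\Sym_5$ with constant cocycle $-1$, and for the $4$-cycles of $\Sym_4$. In
these cases there are three parameters, and the non-semisimple locus is a union
of three planes. Thus all known finite-dimensional quadratic Nichols algebras
of simple Yetter--Drinfeld modules of dimension $>1$ are covered. The criteria
remain valid in each odd characteristic in which the undeformed algebra is a
Nichols algebra with its usual Hilbert series. Our arguments take these Hilbert
series from the literature and need no further computer calculations.

The main tool is a derivation of the universal deformation which sends the
generators to cubic elements. It induces a quadratic vector field on the
parameter space, and the discriminant is a semi-invariant of this vector field.
This is similar in spirit to the quantum coadjoint action \cite{DKP}. The skew
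derivations that we use go back to \cite{FK,MS}. The proof of the PBW property
is a version of the usual argument for cleft objects \cite{AAGMV}.

\medskip
Section~\ref{section:preliminaries} collects the known facts that we need. In
Section~\ref{section:deformations} we classify the PBW deformations and show
that the simple modules of each one are conjugate under $\Sym_n$. The
derivation is constructed in Section~\ref{section:derivation}.
Section~\ref{section:semisimple} contains the formula for the discriminant,
Theorem~\ref{thm:disc}, and the main result, Theorem~\ref{thm:main}. The
$4$-cycles are treated in Section~\ref{section:cube}.

\medskip
Two questions are left open.

\begin{problem}
Find the semisimple locus for the non-quadratic Nichols algebras of dimension
$1280$, $5184$ and $326592$.
\end{problem}

\begin{problem}
Construct the simple modules of $\defFK_5(3\alpha,\alpha)$.
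\end{problem}

\section{Preliminaries}
\label{section:preliminaries}

The field $\K$ is algebraically closed and its characteristic is not $2$. We
call a $\K$-algebra \emph{semisimple} if it is a finite product of matrix
algebras over $\K$.

\subsection{The quadratic algebras}

Let $n\ge3$ and $\ep\in\{\pm1\}$, with $\ep=-1$ if $n=3$. Let $V$ have the
basis $X=\{x_{ij}\mid 1\le i<j\le n\}$, and put $x_{ji}=\ep x_{ij}$. The group
$\Sym_n$ acts by $\sigma\cdot x_{ij}=x_{\sigma(i)\sigma(j)}$ if $\ep=-1$, and
by $\sigma\cdot x_{ij}=\sgn(\sigma)x_{\sigma(i)\sigma(j)}$ if $\ep=1$. The
$\Sym_n$-degree of $v=x_{ij}$ is $g_v=(ij)$.

A \emph{triangle} is a triple $(a,b,c)=(x_{ij},x_{jk},x_{ki})$ with $i,j,k$
distinct. Two generators are \emph{disjoint} if they have no index in common.
If $(a,b,c)$ is a triangle and $f$ is disjoint from $a$, then
\begin{equation}\label{eq:action}
 g_a\cdot a=-a,\quad g_a\cdot b=-c,\quad g_a\cdot c=-b,\quad
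 g_a\cdot f=-\ep f .
\end{equation}
Let $\FK=\FK_n^\ep$ be the quotient of $T(V)$ by all elements of the form
\begin{equation}\label{eq:rels}
 a^2,\qquad ab+bc+ca,\qquad af+\ep fa .
\end{equation}
Then $\FK_n^-=\FK_n$, while $\FK_n^+$ belongs to the constant cocycle $-1$. We
write an element $r$ in \eqref{eq:rels} as $r=\sum v\otimes w$. The product
$g_r=g_vg_w$ is the same for all summands, and \eqref{eq:action} gives
\begin{equation}\label{eq:braid}
 \sum (g_v\cdot w)\otimes v=-\sum v\otimes w .
\end{equation}

Let $(k)=1+t+\dots+t^{k-1}$. For $n\le5$ consider the following statement.
\begin{enumerate}
\item[(H)] $\FK$ is the Nichols algebra of $V$. For $n=3,4,5$ its Hilbert
series is $(2)^2(3)$, $(2)^2(3)^2(4)^2$ and $(4)^4(5)^2(6)^4$, respectively.
\end{enumerate}
It holds in characteristic zero \cite{MS,GG}, and hence in all but finitely
many characteristics. For positive characteristic see \cite{GHV}; there we keep
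(H) as an explicit hypothesis. We write $M=\dim\FK$, $d=\binom n2$ and
$\kappa=6-n$, and $N$ denotes the top degree of $\FK$. Thus $N=4,12,40$, and
\begin{equation}\label{eq:top}
 \kappa N=4d .
\end{equation}
Like every finite-dimensional Nichols algebra, $\FK$ is a Frobenius algebra
with respect to the coefficient of the top degree.

We use one more fact, in characteristic zero only. The elements $x_{i,i+1}$
generate in $\FK_n^-$ a copy of the nil-Coxeter algebra, whose Hilbert series
is $(2)(3)\cdots(n)$, and $\FK_n^-$ is a free left module over it \cite{BLM}.

\subsection{Discriminants}

We write $\Tr(p)$ for the trace of left multiplication by $p$. The following
lemma is standard.

\begin{lem}\label{lem:reduced}
Let $S$ be a normal noetherian domain of characteristic zero. Let $A$ be an
$S$-algebra, free of finite rank, whose geometric generic fibre is a product of
$k$ matrix algebras of size $m$. Then the reduced characteristic polynomials of
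elements of $A$ have coefficients in $S$. A geometric fibre of $A$ is
semisimple if and only if the discriminant of the reduced trace $\Tr/m$ does
not vanish at that point. Such a fibre is again a product of $k$ matrix
algebras of size $m$.
\end{lem}

\begin{proof}
The $m$-th power of the reduced characteristic polynomial is the characteristic
polynomial of the regular representation. Normality gives the first claim. It
also follows that the specialized reduced trace vanishes on nilpotent elements,
so the discriminant vanishes at a non-semisimple fibre. Near a semisimple fibre
$A$ is separable, so it becomes a product of matrix algebras after an \'etale
base change. There the reduced trace form is perfect.
\end{proof}

\section{The deformations}
\label{section:deformations}

\begin{defn}
Let $\lambda=(\alpha_1,\alpha_2,\alpha_3)\in\K^3$, where $\alpha_3=0$ if
$\ep=-1$. The algebra $\defFK(\lambda)=\defFK_n^\ep(\lambda)$ is generated by
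$V$ with the relations
\[
 a^2=\alpha_1,\qquad ab+bc+ca=\alpha_2,\qquad af+\ep fa=\alpha_3
\]
for all triangles $(a,b,c)$ and all disjoint pairs $a,f$. We abbreviate these
relations as $r=\lambda(r)$. We put
$\defFK_n(\alpha_1,\alpha_2)=\defFK_n^-(\alpha_1,\alpha_2,0)$ and $e=(1,0,0)$.
\end{defn}

The group $\Sym_n$ acts on $\defFK(\lambda)$ by automorphisms. If $(a,b,c)$ is
a triangle, then $ba+ac+cb=\alpha_2$ is also one of the relations. Multiplying
the two relations of the triangle by $b$ and by $c$ we obtain
\begin{equation}\label{eq:cubic}
 bac=cab=\alpha_2b-\alpha_1a-bcb,\qquad bcb-cbc=\alpha_2(b-c).
\end{equation}

A \emph{$g$-derivation} is a linear map $\partial$ with
$\partial(pq)=\partial(p)q+(g\cdot p)\partial(q)$. For $v\in X$ let
$\partial_v$ be the $g_v$-derivation of $T(V)$ which sends $v$ to $1$ and the
other elements of $X$ to $0$. By \eqref{eq:action} it kills the elements
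\eqref{eq:rels}, so it acts on $\defFK(\lambda)$. We also have the inner
$g_v$-derivation
\[
 \ad_v(p)=vp-(g_v\cdot p)v .
\]
Both families extend linearly to $v\in V$ and are $\Sym_n$-equivariant. For a
word $u=v_1\cdots v_k$ we put $\partial_u=\partial_{v_1}\cdots\partial_{v_k}$,
and similarly for $\ad_u$.

\begin{lem}\label{lem:actions}
For $r$ in \eqref{eq:rels} one has $\partial_r=0$ and
$\ad_r(p)=\lambda(r)(p-g_r\cdot p)$. Hence $\FK$ acts on $\defFK(\lambda)$
through $\partial$, and it also acts on $\defFK(e)$ through $\ad$.
\end{lem}

\begin{proof}
In the expansion of $\partial_r(pq)$ the mixed terms cancel by
\eqref{eq:braid}. So $\partial_r$ is a $g_r$-derivation, and it vanishes on
$V$. The formula for $\ad_r$ follows from \eqref{eq:braid} in the same way.
Finally, $e(r)\ne0$ only if $g_r=1$.
\end{proof}

\begin{thm}\label{thm:PBW}
For all $n$, $\ep$ and $\lambda$, the algebra $\defFK(\lambda)$ is a PBW
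deformation of $\FK$.
\end{thm}

\begin{proof}
Let $L_v$ denote left multiplication by $v$, and let $t\in\K$. On $\FK$ we have
$\partial_vL_w=L_{g_v\cdot w}\partial_v+\partial_v(w)$. By \eqref{eq:braid} and
Lemma~\ref{lem:actions}, the operators $L_v+t\partial_v$ satisfy the relations
of $\defFK(te)$. Using \eqref{eq:braid} again, the operators
\[
 L_v\otimes1+g_v\otimes(L_v+t\partial_v)
\]
make $\defFK(\lambda)\otimes\FK$ a module over $\defFK(\lambda+te)$.

Assume that $\defFK(\lambda)\ne0$. Then $\defFK(\lambda+te)\ne0$ for all $t$.
Moreover, for $t=0$ a word $u$ of length $k$ sends $1\otimes1$ to $1\otimes u$
plus terms whose second factor has degree less than $k$. Hence the canonical
map $\FK\to\operatorname{gr}\defFK(\lambda)$ is injective.

It remains to find one $\lambda$ with $\defFK(\lambda)\ne0$ on each line
parallel to $e$. If $\ep=-1$, then
\begin{equation}\label{eq:character}
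 x_{ij}\mapsto\sqrt{\alpha_1}\,\sgn(j-i)
\end{equation}
is a character of $\defFK_n(\alpha_1,-\alpha_1)$, cf.\ \cite{AH}. If $\ep=1$,
take the Clifford algebra with generators $c_1,\dots,c_{n-1}$ and relations
$c_i^2=\alpha_1$ and $c_ic_j+c_jc_i=\alpha_3$ for $i\ne j$. Then
\begin{equation}\label{eq:Clifford}
 x_{ij}\mapsto c_{\min(i,j)}
\end{equation}
defines an algebra map on $\defFK(\alpha_1,\alpha_1+\alpha_3,\alpha_3)$.
\end{proof}

The case $n=3$ of the next result is in \cite{HV}; see also \cite{W}.

\begin{thm}\label{thm:classification}
Every PBW deformation of $\FK$ in the category of $\Sym_n$-modules is one of
the algebras $\defFK(\lambda)$.
\end{thm}

\begin{proof}
Each $v\in X$ has a unique lift on which $g_v$ acts by $-1$. In terms of these
lifts the deformation has defining relations $r=l(r)+\lambda(r)$, where
$l(r)\in V$ and $\lambda(r)\in\K$ depend equivariantly on $r$. If a
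transposition $(km)$ fixes $r$, then $x_{km}$ does not occur in $l(r)$. Recall
that for each triangle the products $ab,bc,ca$ span a two-dimensional direct
summand of $\FK$. Hence, if $al=\pm la$ in $\FK$, then $l$ contains no
generator which shares exactly one index with $a$.

For $r=a^2$ we have $al(r)=l(r)a$ in $\FK$, so the two observations give
$l(r)=0$. For $r=af+\ep fa$ we now have $ar=\ep ra$ and $fr=\ep rf$ in the
deformation. The first equation forces $l(r)\in\K a$, because
$af'-\ep f'a=2af'\ne0$ in $\FK$ for $f'$ disjoint from $a$. The second forces
$l(r)\in\K f$. Thus $l(r)=0$. If $\ep=-1$, then $g_a\cdot r=-r$ and so
$\lambda(r)=0$.

Finally let $(a,b,c)=(x_{12},x_{23},x_{31})$, $r=ab+bc+ca$ and
$r'=(23)\cdot r$. Since $r$ is fixed by $(123)$ and by $(km)$ for $k,m\ge4$,
\[
 l=l(r)=\beta(a+b+c)+\sum_{k\ge4}\beta_k(x_{1k}+x_{2k}+x_{3k}).
\]
As the squares are scalars, $rb-br'=cab-bac=cr-r'c$. Therefore
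$lb+l'c-cl-bl'=0$ in $\FK$, where $l'=(23)\cdot l$. The component of this
element belonging to $(a,b,c)$ is $\beta(ab-ca)$. The component belonging to
$(x_{23},x_{3k},x_{k2})$ is $-\ep\beta_kx_{3k}x_{k2}$. Hence $l=0$.
\end{proof}

For the rest of the section let $n\le5$ and assume (H). The Nichols property
says that no non-zero homogeneous element of positive degree in $\FK$ is killed
by all $\partial_v$. (Our $\partial_v$ differ from the usual skew derivations
\cite{MS} by the reversal of words.) By Theorem~\ref{thm:PBW}, every non-zero
element of $\defFK(\lambda)$ is sent to a non-zero scalar by some $\partial_u$
with $u$ of length at most $N$.

For a proper $\Sym_n$-stable ideal $I$ of $A=\defFK(\lambda)$ define
\[
 I_0=A,\qquad I_{k+1}=\{p\in I\mid \partial_v(p)\in I_k\text{ for all }v\}.
\]

\begin{lem}\label{lem:filtration}
The $I_k$ form a descending chain of $\Sym_n$-stable ideals with $I_1=I$,
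$I_jI_k\subseteq I_{j+k}$ and $I_{N+1}=0$. In particular, $I$ is nilpotent.
\end{lem}

\begin{proof}
The last equality follows from the preceding paragraph, since $1\notin I$. The
rest follows by induction from the Leibniz rule.
\end{proof}

\begin{cor}\label{cor:simples}
The group $\Sym_n$ permutes the isomorphism classes of simple
$\defFK(\lambda)$-modules transitively. In particular, for $\alpha\ne0$ the
algebra $\defFK_n(\alpha,-\alpha)$ has exactly $n!$ simple modules, all of
dimension one.
\end{cor}

\begin{proof}
The intersection of the annihilators over one orbit is nilpotent by
Lemma~\ref{lem:filtration}. The orbit of \eqref{eq:character} has $n!$
elements.
\end{proof}

For $n=5$ the second statement answers a question in \cite{AH}.

\section{A derivation of the universal deformation}
\label{section:derivation}

In this section $n\le5$ and $\K$ has characteristic zero. We regard the
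parameters as variables of degree $2$, still with $\alpha_3=0$ if $\ep=-1$. Let
$\cO$ be their polynomial ring, and let $\cA$ be the graded $\cO$-algebra with
the relations of $\defFK(\lambda)$. Fix words $b_1,\dots,b_M$ which form a
basis of $\FK$. By Theorem~\ref{thm:PBW} they are an $\cO$-basis of $\cA$. The
common kernel of the $\partial_v$ on $\cA$ is $\cO$.

\begin{pro}\label{pro:D}
There is an $\Sym_n$-equivariant derivation $D$ of $\cA$ of degree $2$ such
that $D(\cO)\subseteq\cO$ and
\begin{equation}\label{eq:D}
\begin{split}
 D(x_{ij})={}&\sum_{k\ne i,j}\big(\alpha_2(x_{jk}+x_{ki})-x_{jk}x_{ij}x_{ki}\big)\\
 &+(4-n)\alpha_1x_{ij}+\alpha_3\sum_f f,
\end{split}
\end{equation}
where $f$ runs over the elements of $X$ disjoint from $x_{ij}$. It satisfies
$[\partial_v,D]=\ad_v$ for all $v\in V$.
\end{pro}

\begin{proof}
By \eqref{eq:cubic}, formula \eqref{eq:D} is compatible with
$x_{ji}=\ep x_{ij}$. It defines an equivariant $\cO$-linear derivation
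$D_0\colon\cO\otimes T(V)\to\cA$. Let $(a,b,c)$ be a triangle and let $f$ be
disjoint from $a$. By \eqref{eq:action},
\begin{gather*}
 \partial_a(bac)=-\alpha_1,\qquad\partial_b(bac)=ac,\qquad\partial_c(bac)=ab,\\
 \ad_a(a)=2\alpha_1,\quad \ad_b(a)=\alpha_2-ac,\quad
 \ad_c(a)=\alpha_2-ab,\quad \ad_f(a)=\alpha_3 .
\end{gather*}
Hence $\partial_vD_0(a)=\ad_v(a)$ for all $v\in X$. So the $g_v$-derivations
$\partial_vD_0-D_0\partial_v$ and $\ad_v$ agree on the generators, and
therefore everywhere. For $r$ in \eqref{eq:rels} we get
\[
 \partial_vD_0(r)=D_0\partial_v(r)+\ad_v(\lambda(r))=0 .
\]
Thus $D_0(r)\in\cO$. By equivariance this element depends only on the type of
$r$, and it vanishes for the third type if $\ep=-1$. We define $D(\alpha_1)$,
$D(\alpha_2)$ and $D(\alpha_3)$ to be these three elements. Then $D$ respects
the relations of $\cA$.
\end{proof}

\begin{pro}\label{pro:field}
The following formulas hold, the last one for $\ep=1$:
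\begin{align*}
 D(\alpha_1)&=\kappa\alpha_1^2+(n-2)\alpha_2^2+\tbinom{n-2}2\alpha_3^2,\\
 D(\alpha_2)&=2\kappa\alpha_1\alpha_2+2(1+\ep(n-3))\alpha_2^2
   +4(n-3)\alpha_2\alpha_3+3\tbinom{n-3}2\alpha_3^2,\\
 D(\alpha_3)&=2\kappa\alpha_1\alpha_3+4\alpha_2^2+6(n-4)\alpha_2\alpha_3+\alpha_3^2 .
\end{align*}
\end{pro}

\begin{proof}
Let $\varphi=\Tr/M\colon\cA\to\cO$. This is an $\Sym_n$-invariant trace with
$\varphi(1)=1$. For distinct indices, invariance and the relations give
\[
 \varphi(x_{ij}x_{jk})=\gamma:=\alpha_2/3,\qquad
 \varphi(x_{ij}x_{kl})=\eta:=\alpha_3/2 .
\]
Let $a=x_{12}$. Applying $\varphi\circ D$ to the relations we find
\[
 D(\alpha_1)=2\varphi(D(a)a),\quad D(\alpha_2)=6\varphi(D(a)x_{23}),\quad
 D(\alpha_3)=4\varphi(D(a)x_{34}).
\]
In the $k$-th summand of \eqref{eq:D} we write $b=x_{2k}$ and $c=x_{k1}$.

(1) By \eqref{eq:cubic},
$\varphi(abac)=\alpha_2\gamma-\alpha_1^2-\varphi(abcb)$ and
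$\varphi(abcb)=\varphi(babc)=\varphi(abac)$. Hence
$2\varphi(baca)=\alpha_2\gamma-\alpha_1^2$, and
\[
 \varphi(D(a)a)=(n-2)\big(\tfrac32\alpha_2\gamma+\tfrac12\alpha_1^2\big)
 +(4-n)\alpha_1^2+\tbinom{n-2}2\alpha_3\eta .
\]

(2) Let $f=x_{23}$. The summand $k=3$ contributes
$\alpha_2(\alpha_1+\gamma)-\alpha_1\gamma$ to $\varphi(D(a)f)$. Let $k\ge4$.
Then $c$ and $f$ are disjoint, so $cfc=\alpha_3c-\ep\alpha_1f$. Moreover,
$\varphi(bf)=\ep\gamma$. From $ba=\alpha_2-ac-cb$ we obtain
\[
 \varphi(bacf)=\alpha_2\eta-\alpha_1\gamma-\varphi(bcfc)
 =\alpha_2\eta-\alpha_3\gamma .
\]
So this summand contributes $\ep\alpha_2\gamma+\alpha_3\gamma$. The second line
of \eqref{eq:D} contributes
$(4-n)\alpha_1\gamma+(n-3)\alpha_3\gamma+\binom{n-3}2\alpha_3\eta$.

(3) Let $\ep=1$, $f=x_{34}$ and $Z=\varphi(x_{23}x_{12}x_{13}x_{34})$. The
relation for $x_{13}x_{34}$ gives
\[
 Z=\alpha_2\gamma-\varphi(x_{14}x_{23}x_{12}x_{34})
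  -\varphi(x_{13}x_{23}x_{12}x_{14}).
\]
The last trace equals $Z$, by invariance under a $3$-cycle. The permutation
$(12)(34)$ exchanges $x_{14}$ and $x_{23}$ and fixes $x_{12}$ and $x_{34}$.
Therefore the other trace equals $\alpha_3\eta/2$, and
$2Z=\alpha_2\gamma-\alpha_3\eta/2$. Each of the summands $k=3,4$ contributes
$2\alpha_2\gamma-Z$ to $\varphi(D(a)f)$. For $k=5$ we have
$bacf+fbac=\alpha_3(ba-bc+ac)$, so this summand contributes
$2\alpha_2\eta-\alpha_3\gamma/2$. The second line of \eqref{eq:D} contributes
$(4-n)\alpha_1\eta+\alpha_1\alpha_3+2(n-4)\alpha_3\gamma$.

Adding up the contributions gives the three formulas.
\end{proof}

\begin{table}[ht]
\caption{Discriminants and semisimple fibres.}
\label{tab:main}
\small
\begin{tabular}{cc|l|l}
$n$ & $\ep$ & $\Delta$ & semisimple fibres\\
\hline
$3$ & $-1$ & $(\alpha_1+\alpha_2)(3\alpha_1-\alpha_2)^3$ & $(\K^{2\times2})^3$\\
$4$ & $-1$ & $(\alpha_1+\alpha_2)^6(\alpha_1-\alpha_2)^6$ & $\K^{24\times24}$\\
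$5$ & $-1$ & $(\alpha_1+\alpha_2)^{30}(\alpha_1-3\alpha_2)^{10}$ & $\K^{2880\times2880}$\\
$4$ & $1$ & $(\alpha_1+3\alpha_2+\alpha_3)(\alpha_1-\alpha_2+\alpha_3)^3(2\alpha_1-\alpha_3)^8$
 & $(\K^{12\times12})^4$\\
$5$ & $1$ & $(\alpha_1+9\alpha_2+6\alpha_3)(\alpha_1+\alpha_2-2\alpha_3)^{15}(\alpha_1-\alpha_2+\alpha_3)^{24}$
 & $\K^{2880\times2880}$
\end{tabular}
\end{table}

\begin{cor}\label{cor:coordinates}
Write the polynomial $\Delta$ of Table~\ref{tab:main} as a scalar multiple of
$\prod_iu_i^{m_i}$, where the $u_i$ are distinct linear forms with $u_i(e)=1$.
Then the $u_i$ are coordinates on the parameter space, and
\[
 D(u_i)=\kappa u_i^2,\qquad \sum_im_iu_i=N\alpha_1 .
\]
\end{cor}

\begin{proof}
Let $u=\alpha_1+p\alpha_2+q\alpha_3$. By Proposition~\ref{pro:field}, the
equation $D(u)=\kappa u^2$ amounts to
\begin{align*}
 &\kappa p^2=n-2+2(4-n)p && (\ep=-1),\\
 &p^2=1+2p+2q,\quad pq=p,\quad 2q^2=1+q && (\ep=1,\ n=4),\\
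 &p^2=3+6p+4q,\quad pq=4p+3q,\quad q^2=3+3p+q && (\ep=1,\ n=5).
\end{align*}
The forms in the table satisfy these equations. The other claims are read off
from the table.
\end{proof}

\section{Semisimplicity}
\label{section:semisimple}

\subsection{Characteristic zero}

We keep the assumptions of Section~\ref{section:derivation}. Let
$\disc=\det(\Tr(b_ib_j))\in\cO$. It is homogeneous, and it is non-zero exactly
at the semisimple fibres. Write $D(b_j)=\sum_id_{ij}b_i$ with $d_{ij}\in\cO$.

\begin{lem}\label{lem:semiinvariant}
There is $\ell\in\K$ such that $\sum_jd_{jj}=\ell\alpha_1$ and
$D(\disc)=2\ell\alpha_1\disc$.
\end{lem}

\begin{proof}
Each $d_{jj}$ is a linear form, so we may work modulo the square of the ideal
generated by the parameters. Say that an element has \emph{type $g$} if it is a
combination of words of $\Sym_n$-degree $g$ with coefficients in
$\K+\K\alpha_1$, and of words of other degrees with coefficients in
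$\K\alpha_2+\K\alpha_3$. If $b_j$ has degree $g$, then $D(b_j)$ has type $g$ by
\eqref{eq:D}. Since $g_r=1$ only for the relations with value $\alpha_1$,
rewriting in terms of the basis preserves the type. Hence $d_{jj}\in\K\alpha_1$.

If $P$ is the matrix of $L_p$, then $L_{D(p)}$ has the matrix
$D(P)+[(d_{ij}),P]$. Thus $D\circ\Tr=\Tr\circ D$, which gives the formula for
$D(\disc)$.
\end{proof}

Let $E$ be the Euler derivation of the graded algebra $\cA$. Suppose that
$\lambda$ is a point and $\nu$ a scalar such that
\begin{equation}\label{eq:radial}
 D(\alpha_i)(\lambda)=\nu\,\alpha_i(\lambda)\quad\text{for all }i.
\end{equation}
Then $D-\frac\nu2E$ induces an equivariant derivation $\delta$ of
$\defFK(\lambda)$. By Proposition~\ref{pro:D},
\begin{equation}\label{eq:delta}
 [\partial_v,\delta]=\ad_v-\tfrac\nu2\partial_v .
\end{equation}

\begin{lem}\label{lem:trace}
Assume \eqref{eq:radial}. Let $J$ be the radical of $A=\defFK(\lambda)$, and
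let $(J_k)$ be the chain of Lemma~\ref{lem:filtration}. Then
\[
 \ell\,\alpha_1(\lambda)=\frac\nu2\Big(\frac{NM}2-\sum_kk\dim J_k/J_{k+1}\Big).
\]
\end{lem}

\begin{proof}
The Hilbert series of $\FK$ is symmetric, so the operator $\delta$ has trace
$\ell\alpha_1(\lambda)-\nu NM/4$. We compute this trace in a second way.

In characteristic zero every derivation preserves $J$, and every derivation of
$A/J$ is inner. By averaging we find an $\Sym_n$-invariant $z\in A$ such that
$\delta'=\delta-[z,\cdot\,]$ maps $A$ into $J$. The algebra $A$ is Frobenius
because $\FK$ is. Hence left and right multiplication by $z$ have the same
trace, and so do $\delta$ and $\delta'$. From \eqref{eq:delta} we get
\begin{equation}\label{eq:inner}
 [\partial_v,\delta'](p)=z_vp-(g_v\cdot p)z_v-\tfrac\nu2\partial_v(p),
 \qquad z_v=v-\partial_v(z).
\end{equation}
We claim that $(\delta'+k\nu/2)J_k\subseteq J_{k+1}$. This is clear for $k=0$.
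Let $k\ge1$ and $p\in J_k$. Then $q=(\delta'+k\nu/2)p$ lies in $J$, and
\[
 \partial_v(q)=\big(\delta'+(k-1)\nu/2\big)\partial_v(p)+z_vp-(g_v\cdot p)z_v
\]
lies in $J_k$ by induction. This proves the claim. So $\delta'$ acts on
$J_k/J_{k+1}$ as $-k\nu/2$, and the lemma follows.
\end{proof}

We determine $\ell$ at a point where the radical is known, and then apply the
lemma at $e$.

\begin{pro}\label{pro:e}
One has $\ell=dM$, and $\defFK(e)$ is semisimple.
\end{pro}

\begin{proof}
If $\ep=-1$, let $\lambda=(1,-1,0)$ and $\nu=4$, and let $\chi$ be the
character \eqref{eq:character}. If $\ep=1$, let $\lambda=(1,3,2)$ and $\nu=4d$,
and let $\chi$ be the character with $\chi(x_{ij})=1$ for all $i,j$. In both
cases \eqref{eq:radial} holds by Proposition~\ref{pro:field}. Let $\cX$ be the
$\Sym_n$-orbit of $\chi$. By Corollary~\ref{cor:simples}, $J$ is the common
kernel of $\cX$. Hence $J_{k+1}$ is the annihilator of
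\[
 W_k=\operatorname{span}\{\psi\circ\partial_u\mid\psi\in\cX,\ \deg u\le k\}.
\]

We claim that there is a graded subalgebra $B\subseteq\FK$, generated in degree
one, with the following properties: $\FK$ is a free left $B$-module; $B$ has
dimension $|\cX|$ and a symmetric Hilbert series of degree $h=4d/\nu$; and
$\chi\circ\partial_v\in W_0$ for all $v\in B\cap V$.

If $\ep=-1$, take the nil-Coxeter algebra. For $v=x_{i,i+1}$ we have
$\chi\circ\partial_v=(\chi-\chi\circ g_v)/2$. Indeed, the two sides agree on
$V$, and both satisfy $\theta(pq)=\theta(p)\chi(q)+\chi(g_v\cdot p)\theta(q)$.
If $\ep=1$, take $B=\K[s]$ with $s=\sum_{v\in X}v$. Here $s^2=0$, and freeness
follows from $\partial_vL_s+L_s\partial_v=1$. The character
$\chi'=\chi\circ g_v$ does not depend on $v$, and as before
$\chi\circ\partial_s=(\chi-\chi')/2$. This proves the claim.

The conjugates of $B$ serve the other elements of $\cX$. If $u\in B^+\FK$ has
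degree $k$, then $\chi\circ\partial_u\in W_{k-1}$. Therefore
$\dim J_k/J_{k+1}=\dim W_k/W_{k-1}$ is at most the coefficient of $t^k$ in
$|\cX|\,H_{\FK}(t)/H_B(t)$, where $H$ stands for the Hilbert series. Both
sequences have sum $M$, so they are equal. The last polynomial is symmetric of
degree $N-h$, and thus $\sum_kk\dim J_k/J_{k+1}=M(N-h)/2$.
Lemma~\ref{lem:trace} yields $\ell=\nu hM/4=dM$.

The point $e$ satisfies \eqref{eq:radial} with $\nu=\kappa$. By \eqref{eq:top}
we have $\ell=\kappa NM/4$. So at $e$ Lemma~\ref{lem:trace} gives
$\sum_kk\dim J_k/J_{k+1}=0$, that is, $J=0$.
\end{proof}

\begin{thm}\label{thm:disc}
The polynomial $\disc$ is a non-zero scalar multiple of $\Delta^{M/2}$, where
$\Delta$ is given in Table~\ref{tab:main}.
\end{thm}

\begin{proof}
Let $\mu$ be a point with $u_i(\mu)\ne0$ for all $i$. Define $\mu(t)$ by
\[
 u_i(\mu(t))=\frac{u_i(\mu)}{1-\kappa t\,u_i(\mu)} .
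\]
By Corollary~\ref{cor:coordinates} this is an integral curve of the vector
field $D|_\cO$. By Lemma~\ref{lem:semiinvariant}, the rational function
$F(t)=\disc(\mu(t))$ satisfies $F'=2\ell\alpha_1(\mu(t))F$. If $\disc(\mu)=0$,
then $F=0$. Since $\disc$ is homogeneous and $-\kappa t\mu(t)$ takes the value
$e$ at $t=\infty$, this would give $\disc(e)=0$. That contradicts
Proposition~\ref{pro:e}.

Hence $\disc$ is a non-zero multiple of a monomial $\prod_iu_i^{n_i}$. Applying
$D$ we obtain $\kappa\sum_in_iu_i=2dM\alpha_1$. By \eqref{eq:top} and
Corollary~\ref{cor:coordinates} this means that $n_i=m_iM/2$.
\end{proof}

\begin{pro}\label{pro:type}
The semisimple fibres are those listed in Table~\ref{tab:main}.
\end{pro}

\begin{proof}
By Corollary~\ref{cor:simples} and Lemma~\ref{lem:reduced}, all semisimple
fibres are isomorphic to $(\K^{m\times m})^k$, where $km^2=M$ and $k$ is the
index of a subgroup of $\Sym_n$. For $n=3$ this forces $k=3$. For $n=4,5$ the
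number $M$ is a square, so $k\in\{1,4\}$. As $\Sym_5$ has no subgroup of index
$4$, only $n=4$ remains.

Let $\ep=-1$ and $A=\defFK_4(0,-1)$, which is semisimple. By \eqref{eq:cubic},
the elements $x_{i,i+1}-1$ satisfy the relations of the Hecke algebra
$\mathcal H$ of $\Sym_4$ at $q=-1$; cf.\ \cite{BK}. Since $\FK$ is free over
the nil-Coxeter algebra, $A$ is free over $\mathcal H$. So the simple
$A$-modules are projective over $\mathcal H$. By the decomposition matrix in
\cite{J}, the two indecomposable projective $\mathcal H$-modules have
dimensions $1+3+3+1$ and $3+2+3$. Hence $8$ divides $m$, and $m=24$.

Let $\ep=1$ and $A=\defFK(1,1,0)$. The Clifford algebra in \eqref{eq:Clifford}
has two simple modules of dimension $2$. Each of them determines the partition
of $X$ into the fibres of \eqref{eq:Clifford}, and this partition has $12$
conjugates. So $A$ has at least $24$ simple modules of dimension $2$. Thus some
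element of $A$ has a minimal polynomial of degree at least $48$. By the first
claim of Lemma~\ref{lem:reduced} we get $km\ge48$, and therefore $k=4$.
\end{proof}

\subsection{Positive characteristic}

Let $\K$ have odd characteristic $p$, and assume (H) over $\K$. Choose the
words $b_i$ so that they form a basis of $\FK$ over $\K$. By Nakayama's lemma
they span the universal deformation over $S=\Z_{(p)}[\alpha_1,\alpha_2]$ or
$S=\Z_{(p)}[\alpha_1,\alpha_2,\alpha_3]$. They are linearly independent because
the rank in characteristic zero is $M$.

\begin{pro}\label{pro:charp}
If $p$ does not divide $\kappa$, then $\defFK(e)$ is semisimple over $\K$.
\end{pro}

\begin{proof}
First let $A$ be the algebra $\defFK(e)$ over $\overline\Q$. It is semisimple,
so $\delta'=0$ in \eqref{eq:inner}. With $y_v=2z_v/\kappa$ we obtain
$\partial_v(q)=y_vq-(g_v\cdot q)y_v$ for all $q\in A$. The map $v\mapsto y_v$
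is equivariant. For $r=\sum v\otimes w$ in \eqref{eq:rels},
Equation~\eqref{eq:braid} and Lemma~\ref{lem:actions} give
\[
 2\sum y_vy_w=\sum\partial_v(y_w)
 =\tfrac2\kappa\big(e(r)-\partial_r(z)\big)=\tfrac2\kappa\,e(r).
\]
Hence $v\mapsto\sqrt\kappa\,y_v$ defines an equivariant endomorphism $\theta$
of $A$. It is bijective by Lemma~\ref{lem:filtration}, and
$\theta\circ\ad_v=\sqrt\kappa\,\partial_v\circ\theta$.

Let $\Lambda$ be the basis word of length $N$. Then
$\partial_\Lambda(q)=\tau(q)1$ for a linear form $\tau$. It follows that
$\ad_\Lambda(q)=\tau'(q)1$, where $\tau'=\kappa^{N/2}\tau\circ\theta$. Both
$\tau$ and $\tau'$ take values in $\Z_{(p)}$ on the $\Z_{(p)}$-span of the
basis. By (H), the reduction of $\tau$ is a non-zero multiple of the
coefficient of $\Lambda$. So $\det(\tau(b_ib_j))$ is a unit in $\Z_{(p)}$.
Since $\theta$ preserves the non-degenerate trace form, $\det(\theta)^2=1$.
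Therefore $\det(\tau'(b_ib_j))$ is a unit as well.

Now work over $\K$. We have shown that $\ad_\Lambda(q)=1$ for some
$q\in\defFK(e)$. The socle of $\FK$ is $\K\Lambda$, so $u\mapsto\ad_u(q)$ is an
injective map of $\FK$-modules $\FK\to\defFK(e)$. It is bijective for dimension
reasons. Thus every non-zero $\ad$-stable subspace of $\defFK(e)$ contains $1$.
The radical is an $\Sym_n$-stable ideal, so it is $\ad$-stable, and hence zero.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $n\ge3$. If $n\le5$ and $\K$ has positive characteristic, assume
\textup{(H)}. Then $\defFK_n^\ep(\lambda)$ is semisimple if and only if $n\le5$
and $\Delta(\lambda)\ne0$. In this case it is the algebra listed in
Table~\ref{tab:main}. In particular, $\defFK_n(\alpha_1,\alpha_2)$ is
semisimple if and only if $n\le5$ and
\[
 (\alpha_1+\alpha_2)\big((6-n)\alpha_1-(n-2)\alpha_2\big)\ne0 .
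\]
\end{thm}

\begin{proof}
For $n\ge6$ the algebra $\FK_n^\ep$ is infinite-dimensional in characteristic
zero \cite{AAHLRV}. It is defined over $\Z$, so the same holds in every
characteristic. By Theorem~\ref{thm:PBW}, all $\defFK(\lambda)$ are then
infinite-dimensional.

Let $n\le5$. In characteristic zero the claim is Theorem~\ref{thm:disc}
together with Proposition~\ref{pro:type}. Let the characteristic be $p>2$. The
case $n=3$ is proved in \cite{HV}, so we may assume that $p\nmid\kappa$. By
Theorem~\ref{thm:disc}, the discriminant of the reduced trace over $S$ is
$c\Delta^{M/2}$ for some $c\in\Q$. Since $\Delta(e)$ is a unit in $\Z_{(p)}$,
we have $c\in\Z_{(p)}$. By Proposition~\ref{pro:charp} and
Lemma~\ref{lem:reduced}, $c$ is a unit. Another application of
Lemma~\ref{lem:reduced} completes the proof.
\end{proof}

\section{The Nichols algebra of the $4$-cycles}
\label{section:cube}

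We identify the $4$-cycles of $\Sym_4$ with the six vectors
$\pm e_1,\pm e_2,\pm e_3$ in $\mathbb R^3$. In positive characteristic we
assume (H) for $\FK_4^+$.

\begin{defn}
The algebra $\defC(\alpha_1,\alpha_2,\alpha_3)$ has generators $x_u$, where
$u\in\{\pm e_1,\pm e_2,\pm e_3\}$, and relations
\[
 x_u^2=\alpha_1,\qquad x_ux_v+x_vx_w+x_wx_u=\alpha_2,\qquad
 x_ux_{-u}+x_{-u}x_u=\alpha_3,
\]
where $u\perp v$ and $w=u\times v$.
\end{defn}

The algebra $\defC(0,0,0)$ is the Nichols algebra of the $4$-cycles with
constant cocycle $-1$. For these deformations see \cite{GV}. The change of
variables below is a Fourier transform of the kind used in \cite{AG}.

\begin{thm}\label{thm:cube}
The algebra $\defC(\alpha_1,\alpha_2,\alpha_3)$ has dimension $576$. It is
semisimple if and only if
\[
 (4\alpha_1+6\alpha_2+\alpha_3)(4\alpha_1-2\alpha_2+\alpha_3)
 (2\alpha_1-\alpha_3)\ne0 ,
\]
and then it is isomorphic to $\K^{24\times24}$.
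\end{thm}

\begin{proof}
Let $A=\defFK_4^+(\alpha_3/2,\alpha_2,2\alpha_1)$. Throughout the proof
$(i,j,k)$ runs over the permutations of $(1,2,3)$. In terms of
$Y_i=x_{jk}+x_{i4}$ and $P_i=x_{jk}-x_{i4}$, the relations of $A$ are
\begin{gather*}
 Y_i^2=2\alpha_1+\alpha_3,\qquad P_i^2=\alpha_3-2\alpha_1,\qquad Y_iP_i+P_iY_i=0,\\
 Y_iY_j+Y_jY_k+Y_kY_i=4\alpha_2,\qquad P_iP_j+Y_jP_k+P_kY_i=0 .
\end{gather*}
In terms of $Y_i=x_{e_i}+x_{-e_i}$ and $Q_i=x_{e_i}-x_{-e_i}$, the relations of
$\defC(\alpha_1,\alpha_2,\alpha_3)$ are
\begin{gather*}
 Y_i^2=2\alpha_1+\alpha_3,\qquad Q_i^2=2\alpha_1-\alpha_3,\qquad Y_iQ_i+Q_iY_i=0,\\
 Y_iY_j+Y_jY_k+Y_kY_i=4\alpha_2,\qquad \sgn(i,j,k)\,Q_iQ_j+Y_jQ_k+Q_kY_i=0 .
\end{gather*}

The normal Klein subgroup $\Gamma$ of $\Sym_4$ fixes the $Y_i$ and acts on the
$P_i$ by its three non-trivial characters. This gives a grading
$A=A_0\oplus A_1\oplus A_2\oplus A_3$ with $P_i\in A_i$. Let $\tau_0=1$ and let
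$\tau_1,\tau_2,\tau_3\in\K^{2\times2}$ be quaternion units, so that
$\tau_i^2=-1$ and $\tau_i\tau_j=\sgn(i,j,k)\tau_k$. Then
$A'=\bigoplus_{l=0}^3A_l\otimes\tau_l$ is a cocycle twist of $A$, and it is
presented by the twisted relations. With $Q_i=P_i\otimes\tau_i$ these are
exactly the relations in the second list. Hence
$A'\simeq\defC(\alpha_1,\alpha_2,\alpha_3)$.

The radicals of $A$ and $A'$ are $\Gamma$-stable, and hence graded. Twisting
preserves nilpotent graded ideals. So $A'$ is semisimple if and only if $A$ is,
and Theorem~\ref{thm:main} gives the criterion. In the semisimple case $\Gamma$
permutes the four simple factors of $A$ simply transitively, by
Corollary~\ref{cor:simples}. Thus $A\simeq\K^{12\times12}\otimes\K\widehat\Gamma$
as graded algebras, with the trivial grading on the first factor. Therefore
$A'\simeq\K^{12\times12}\otimes\K^{2\times2}$.
\end{proof}

\end{document}
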